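# Private information retrieval on graphs: every graph within a factor 3/2, and exact capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the private information retrieval (PIR) capacity of every simple storage graph, with non-colluding servers, within a factor 3/2. Previous bounds could differ by a power of the number of servers. We find the exact capacities of all stars and of $K_4$, and improve both known asymptotic bounds for $K_N$. All our schemes come from a matrix form of the twisted incidence matrix of Raviv, Tamo and Yaakobi. All our converses allow nonlinear schemes.

## 1. The problem and the results

Let $G=(V,E)$ be a simple graph with $N$ vertices, none isolated. Each edge $e$ carries an independent uniform $L$-bit file $W_e$, stored on the servers at its two ends.

A user who wants $W_\theta$ sends each server $v$ a random query $Q_v$. The queries have finite range and are independent of the files. The server returns an answer $A_v$, an arbitrary function of its query and its files. The user must recover $W_\theta$ without error, and the law of each single $Q_v$ must not depend on $\theta$. Put
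$$D(G)=\inf \frac1L\sum_v H(A_v\mid Q_v),$$
where the infimum is over all schemes and all $L$. The *capacity* is $C(G)=1/D(G)$. Our schemes have answers of fixed length, so the results also hold if download is measured by $H(A_v)$.

Raviv, Tamo and Yaakobi [1] introduced this storage model to study collusion. They did not consider the capacity without collusion, which became the central problem of [2–6].

### Previous results

Write $\nu$ for the matching number and $\Delta$ for the maximum degree.

* **General graphs.** Sadeh, Gu and Tamo [3] proved $D\ge\max(\nu,|E|/\Delta)$, together with inequalities for each neighbourhood. Ge, Wang, Xu and Zhang [6] proved $D\le(3/4+o(1))N$. Cycles [2] and paths [5] are solved exactly.
* **Complete bipartite graphs.** Kong, Meel, Maranzatto, Tamo and Ulukus [5] proved $\sqrt{2ab}-a/2\le D(K_{a,b})\le 2a\sqrt b+a$ for $a\le b$. At $b=a^2$, these results leave a gap of order $N^{1/4}$.
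* **Stars.** $D(K_{1,k})$ lies asymptotically between $\sqrt{2k}$ and $2\sqrt k$ [3]. Yao and Jafar [4] proved $C(K_{1,4})=5/12$. The case $k\ge5$ was open [5].
* **Complete graphs.** Ge et al. [6] proved $4/3-o(1)\le N\,C(K_N)\le(\sum_{i=2}^N1/i!)^{-1}$. The upper bound tends to $1.3922\ldots$. They obtained $7/20\le C(K_4)\le6/17$ and asked for the exact value.

### New results

A *star packing* is a family of vertex-disjoint stars in $G$, not necessarily induced. Let $k_1,k_2,\dots$ be their sizes, that is, their numbers of edges. Let $\lambda$ be the piecewise linear function with $\lambda\big(\binom{t+1}2\big)=t$ for $t=0,1,2,\dots$. Define
$$\Lambda(G)=\max\sum_i\lambda(k_i),\qquad \sigma(G)=\max\sum_i\sqrt{k_i},$$
with both maxima over star packings.

**Theorem 1.** For every graph, $\Lambda(G)\le D(G)\le\frac32\Lambda(G)$. A packing that determines $D(G)$ within this factor can be found in polynomial time.

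**Theorem 2.** Let $k\ge2$, and let $t$ be the least positive integer with $t(t-1)\ge k-1$. Then
$$C(K_{1,k})=\frac{t(k+t-2)}{k\,(k-1+t(t-1))}.$$
For every graph, $2\sigma(G)-3\nu(G)\le D(G)\le2\sigma(G)$. In particular, for $a\le b$,
$$2\sqrt{ab}-4a\le D(K_{a,b})\le2\sqrt{ab}.$$

**Theorem 3.** $C(K_4)=7/20$.

**Theorem 4.** For every $N\ge4$,
$$\frac{119}{89}\le N\,C(K_N)\le\Big(\frac57+\frac47\sum_{i=5}^N\frac1{i!}\Big)^{-1}.$$

Thus $1.337<N\,C(K_N)<1.389$ for large $N$, so the constant $4/3$ is not optimal. We do not determine $C(K_N)$ for $N\ge5$.

Apart from basic information theory, the only outside result used is an inequality of Tian [7]. It is needed only for Theorem 2.

## 2. The twisted incidence matrix in higher rank

The query matrix of [1] is $\operatorname{diag}(\gamma)\,I_\theta\operatorname{diag}(\alpha)$. Here $I_\theta$ is the signed incidence matrix with one entry of column $\theta$ multiplied by $h\notin\{0,1\}$. Summing the rows of $I_\theta$ cancels every file except $W_\theta$, and the random scalings hide the twist. We replace these scalars by linear maps. Privacy then reduces to a condition on isomorphism classes.

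Let $F=\mathbb F_q$, where $q\ge4$ is a power of two. A *type* at a vertex $v$ is a finite-dimensional $F$-space $U$ with a subspace $U_e$ for each edge $e\ni v$. Its dimension is $\dim U$. Isomorphisms must respect each $U_e$, and direct sums are taken edge by edge.

A *gadget for $\theta$* consists of a space $Z$, a type $(U^v,(U_e^v))$ at each vertex, and linear maps $\phi_v:U^v\to Z$, such that
$$\phi_u(U^u_e)=\phi_v(U^v_e)\qquad\text{for every edge }e=uv\ne\theta .$$
If $\theta=uv$, the *yield* of the gadget is $\dim\big(\phi_u(U^u_\theta)+\phi_v(U^v_\theta)\big)$.

**Lemma 5.** Fix a type $\tau_v$ at each vertex, with all edge subspaces of dimension at most $n$. Suppose every $\theta$ has a gadget of yield at least $n$ whose types are isomorphic to the $\tau_v$. Then there is a scheme for files in $F^n$ in which server $v$ returns $\dim\tau_v$ symbols.

*Proof.* After composing each $\phi_v$ with an isomorphism, we may assume that the gadget has exactly the types $\tau_v$. The group $GL_n(F)$ acts transitively on the surjections from $F^n$ onto a given space. Hence every surjection $F^n\to\phi_v(U^v_e)$ equals $\phi_vB$ for some surjection $B:F^n\to U_e^v$.

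For $e=uv\neq\theta$, we can therefore choose surjections $B_{u,e}$ and $B_{v,e}$ onto $U_e^u$ and $U_e^v$ with $\phi_uB_{u,e}+\phi_vB_{v,e}=0$.

For $\theta=uv$, let $P$ and $P'$ be the two images in $Z$. Write $\dim(P\cap P')=r$, $\dim P=r+s$ and $\dim P'=r+s'$. Then $\max(s,s')\le n-r\le s+s'$. Define surjections $g:F^n\to P$ and $g':F^n\to P'$ on the standard basis as follows.

* The map $g$ sends the first $r$ vectors to a basis of $P\cap P'$. On these vectors $g'=-hg$, where $h\notin\{0,1\}$.
* Among the remaining $n-r$ vectors, $g$ uses the first $s$ to complete a basis of $P$, and $g'$ uses the last $s'$ to complete a basis of $P'$. All other values are zero.

Then $g+g'$ is injective. Lift $g$ and $g'$ to surjections $B_{u,\theta}$ and $B_{v,\theta}$.

The user draws independent uniform $\alpha_e\in GL_n(F)$ and sends $(B_{v,e}\alpha_e)_{e\ni v}$ to server $v$. These are independent uniform surjections onto fixed subspaces, whatever $\theta$ is. The server returns $A_v=\sum_{e\ni v}B_{v,e}\alpha_eW_e$. The user computes
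$$\sum_v\phi_v(A_v)=(g+g')\alpha_\theta W_\theta$$
and recovers $W_\theta$. ∎

A *budget* at $v$ is a finitely supported nonnegative function $\mu_v$ on isomorphism classes of types. A *plan for $\theta$* is a finite family of gadgets for $\theta$ with nonnegative weights, in which each type is written as a direct sum of *pieces*. The plan *fits* if, for all $v$ and $\tau$, the pieces at $v$ isomorphic to $\tau$ have total weight at most $\mu_v(\tau)$. A random gadget distributes its weight according to its law.

**Lemma 6.** Suppose every $\theta$ has a fitting plan of total weighted yield at least $Y$. Suppose also that $\sum_\tau\mu_v(\tau)\dim U_e(\tau)<Y$ whenever $v\in e$. Then
$$D(G)\le\frac1Y\sum_v\sum_\tau\mu_v(\tau)\dim\tau .$$

*Proof.* For large $M$, take the direct sum of $\lfloor M\omega\rfloor$ copies of each gadget of weight $\omega$. Its yield is at least $n=MY-O(1)$, with the same $n$ for all $\theta$. Add pieces on which $\phi_v=0$ until $v$ has exactly $\lceil M\mu_v(\tau)\rceil$ pieces of each class $\tau$. The resulting types do not depend on $\theta$, and their edge subspaces have dimension at most $n$ for large $M$. Apply Lemma 5 and let $M\to\infty$. ∎

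We call the second hypothesis of Lemma 6 the *edge condition*.

A *scalar gadget* is given by a set $S_v$ of edges at each vertex $v$. Each edge other than $\theta$ must lie in both or neither of the sets at its ends, and $\theta$ must lie in at least one. A nonempty $S_v$ stands for the type with $U=F$, and $U_e=F$ exactly when $e\in S_v$. An empty set stands for no piece. With $Z=F$, the yield is 1.

## 3. Every graph: proof of Theorem 1

### The lower bound

If $G_1,G_2,\dots$ are vertex-disjoint subgraphs, then
$$D(G)\ge\sum_iD(G_i).\tag{1}$$
Indeed, fixing the files outside $G_i$ gives a scheme for $G_i$, and conditioning on those files cannot increase entropy.

The following argument for a star is from [3, 5]. Call the centre $0$ and the leaves $1,\dots,k$. Let $x_0L$ be the download from the centre and $x_1L$ the total download from the leaves. For $t\le k$,
$$x_0L\ge\sum_{j=1}^tI(W_j;A_0\mid Q_0,W_{j+1},\dots,W_k).$$
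By privacy, we may evaluate the $j$th term when $W_j$ is requested. Given all queries and $W_{j+1},\dots,W_k$, the answers $A_0,\dots,A_j$ determine $W_j$. So that term is at least $L-\sum_{i=1}^jH(A_i\mid Q_i)$. Averaging over the orders of the leaves gives
$$x_0+\binom{t+1}2\frac{x_1}k\ge t.$$
Choose $t$ randomly from two consecutive integers so that $\mathbb E\binom{t+1}2=k$. Then $x_0+x_1\ge\mathbb Et=\lambda(k)$. With (1), this proves $D\ge\Lambda$.

Since $2k=\lambda(k)^2+\lambda(k)+\operatorname{Var}t$ and $\operatorname{Var}t\le1/4$, we have
$$\lambda(k)\ge\sqrt{2k}-\tfrac12.\tag{2}$$
Also $\lambda(k)=(k+1)/2$ for $k=1,2,3$.

### The scheme

**Lemma 7.** Partition $V$ into $\mathcal H,\mathcal L,\mathcal R$ so that all neighbours of vertices in $\mathcal L$ lie in $\mathcal H$. Choose real numbers $t_u\ge17/8$ for $u\in\mathcal H$. Then
$$D(G)\le\sum_{u\in\mathcal H}(t_u-1)+\sum_{v\in\mathcal L}\max_{u\sim v}\frac1{t_u}+\frac34|\mathcal R|.$$

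*Proof.* Give each $v\notin\mathcal H$ an independent uniform $\xi_v\in[0,1]$. Call $v\in\mathcal R$ *active* if $\xi_v\le2/3$. Define a random subgraph $\Gamma$:

* An edge inside $\mathcal R$ is present if both ends are active.
* An edge $uv$ with $u\in\mathcal H$ and $v\notin\mathcal H$ is present if $\xi_v\le1/t_u$.
* An edge $uu'$ inside $\mathcal H$ is present independently with probability $1/\max(t_u,t_{u'})$.

Let $\Gamma_v$ be the set of present edges at $v$, and let $P_v$ be its law. On nonempty sets use the budget $\mu_v=c_vP_v$, where $c_v$ equals $t_v-1$, $1$ and $9/8$ on $\mathcal H$, $\mathcal L$ and $\mathcal R$ respectively.

An inactive vertex of $\mathcal R$ has no present edge, so the total budget is at most the claimed bound. The edge condition holds with $Y=1$. At $u\in\mathcal H$ its left side is at most $(t_u-1)/t_u$, and at any other vertex the whole budget is less than 1. It remains to give a fitting random scalar gadget for each $\theta$.

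*Case 1: $\theta$ meets $\mathcal H$.* Let $u$ be its end in $\mathcal H$, choosing the larger $t_u$ if there are two. Take $S_u=\Gamma_u\triangle\{\theta\}$, and $S_v=\Gamma_v$ for $v\ne u$. (This is the flip of Chor et al. [8].) Under $P_u$ the edges are independent, and $\theta$ has probability $1/t_u$. The flip therefore multiplies the probability of any set by at most $t_u-1$.

*Case 2: $\theta=vv'$ lies inside $\mathcal R$.* Condition on at least one end being active, an event of probability $8/9$. Take $S_w=\Gamma_w\setminus\{\theta\}$ for all $w$. Then add $\theta$ at one uniformly chosen active end.

For $w\notin\{v,v'\}$, the law of $S_w$ is at most $\frac98P_w$, and for $w\in\mathcal L$ it equals $P_w$. This fits, since $t_w-1\ge9/8$ on $\mathcal H$.

At $v$, the set $S_v$ is empty unless $v$ is active. Given that $v$ is active, and given all variables defining $\Gamma$ except $\xi_{v'}$, we have $\theta\in S_v$ with probability $\frac13+\frac23\cdot\frac12=\frac23$. This is the same probability as in $\Gamma$. So $S_v$ has law $\frac98P_v$ on nonempty sets, and likewise at $v'$. ∎

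### Matching the scheme to a star packing

We use an exchange argument of the kind used for semi-matchings [9]. A minimal edge cover is a star packing that covers $V$. Choose a covering packing that minimizes $\sum k_i^2$. In a star of size one, regard both vertices as centres.

**(a)** *Every neighbour of a leaf of a star of size at least 3 is a centre.* Otherwise, detach the two adjacent leaves and make them a new star. This decreases $\sum k_i^2$.

Write $S\to S'$ if $S$ has size at least 3 and one of its leaves is adjacent to a centre of $S'$.

**(b)** *If $S'$ is reachable from $S$, then $k(S')\ge k(S)-1$.* Otherwise, move one leaf along each arrow of a simple path from $S$ to $S'$. Only the first and last sizes change, and $\sum k_i^2$ decreases.

Let $m(S)$ be the largest size of a star from which $S$ is reachable, including $S$ itself. By (b), $k(S)\le m(S)\le k(S)+1$. Call $S$ *big* if $m(S)\ge4$. A big star has size at least 3.

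Let $\mathcal H$ be the centres of the big stars, $\mathcal L$ their leaves, and $\mathcal R$ the remaining vertices. Give the centre of a big star $S$ the value $t=\sqrt{m(S)+1}\ge\sqrt5>17/8$. By (a), every neighbour of a leaf of $S$ is the centre of a star $S'$ with $m(S')\ge m(S)$. So Lemma 7 applies.

A big star of size $k$ has $0\le t-\sqrt k\le\sqrt5-\sqrt3$. By (2), its contribution is at most
$$t-1+\frac kt=2\sqrt k-1+\frac{(t-\sqrt k)^2}t\le2\sqrt k-\frac34\le\frac32\lambda(k).$$
Any other star has $k\le3$ and contributes $\frac34(k+1)=\frac32\lambda(k)\le2\sqrt k$. Hence
$$D(G)\le\tfrac32\sum_i\lambda(k_i)\le\tfrac32\Lambda(G),\qquad D(G)\le2\sigma(G).\tag{3}$$

Only (a) and (b) were used. A violation of either can be found and repaired in polynomial time, and each repair decreases the integer $\sum k_i^2\le N^2$. This proves Theorem 1. ∎

## 4. Stars: proof of Theorem 2

Put
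$$p=\frac{t-1}{k+t-2},\qquad x_0^*=\frac{k(1-p)}t,\qquad x_1^*=kp.$$
The first claim is that $D(K_{1,k})=x_0^*+x_1^*$.

**The scheme.** As in [3, 4], the centre returns sums of files. For request $j$, give weight $p$ to the scalar gadget that uses leaf $j$ alone. With weight $1-p$, give the centre a uniform $t$-set containing $j$, and use the other $t-1$ leaves of that set.

Each leaf other than $j$ is used with weight $(1-p)(t-1)/(k-1)=p$. Each $t$-set has weight at most $(1-p)/\binom{k-1}{t-1}$. Take these values as the budgets. The edge condition holds because $0<p<1$, and Lemma 6 gives $D\le x_0^*+x_1^*$.

**The converse.** We reduce to exact-repair regenerating codes and use the following result.

> **Tian's inequality** [7, Section 4]. Let $W_1,\dots,W_k$ be finite random variables with any joint law. Suppose that $S_{ij}$ is a function of $W_i$, and that $W_j$ is a function of $(S_{ij})_{i\ne j}$. Then, for $1\le r\le k-1$,
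> $$\sum_{i\ne j}H(S_{ij})+r(r-1)\sum_iH(W_i)\ge r(r+1)H(W_1,\dots,W_k).$$

Draw the centre's query. For each request $j$, draw the leaves' queries from their conditional law given it. By privacy, each of the $k$ query tuples has its correct law.

Fix all these queries, and let $S_{ij}$ be the answer of leaf $i$ for request $j$. The hypotheses of the inequality hold conditionally on $R=(A_0,S_{11},\dots,S_{kk})$. Put $m=kL-\sum_iH(S_{ii})$. Then
$$\sum_iH(W_i\mid R)\le m,\qquad H(W_1,\dots,W_k\mid R)\ge m-H(A_0).$$
Therefore $\sum_{i\ne j}H(S_{ij})+r(r+1)H(A_0)\ge2rm$. Averaging over the queries, and using privacy at the leaves, gives
$$r(r+1)x_0+(k-1+2r)x_1\ge2rk.\tag{4}$$

For $k=2$ the claimed value is $\lambda(2)=3/2$, so assume $k\ge3$. Then $2\le t\le k-1$. Both $r=t-1$ and $r=t$ give equality in (4) at $(x_0^*,x_1^*)$.

The coefficient of $x_0$ minus that of $x_1$ is $r(r-1)-(k-1)$. This is negative at $r=t-1$ and nonnegative at $r=t$. Some convex combination of the two inequalities therefore has equal coefficients, and it says $x_0+x_1\ge x_0^*+x_1^*$.

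**General graphs.** Put $u=\sqrt{k-1}\ge1$. Then $t-2<u$, so
$$D(K_{1,k})=\frac{k}{k+t-2}\Big(\frac{k-1}t+t-1\Big)\ge\frac{(u^2+1)(2u-1)}{u^2+u+1}\ge2u-3+\frac1u\ge2\sqrt k-3 .$$
The final bound is trivial for $k=1$. A packing has at most $\nu$ stars, so (1) and (3) give $2\sigma-3\nu\le D\le2\sigma$.

In $K_{a,b}$, a packing of $m\le a$ stars has at most $a+b-m$ edges. Cauchy–Schwarz gives $\sigma\le\sqrt{ab}$. Also $\sigma\ge a\sqrt{\lfloor b/a\rfloor}\ge\sqrt{ab}-a/2$, and $\nu=a$. ∎

## 5. The capacity of $K_4$: proof of Theorem 3

### The scheme

The rate $7/20$ is due to [6]. Here is a short derivation from Lemma 6. At each vertex, give budget 2 to each single edge, 5 to each pair and 9 to the triple, for a total of 30.

For $\theta=12$, put $\theta$ in $S_1$ only, and use the following sets of other edges.

| Edges | none | 13 | 13, 34 | 13, 23 | 13, 14, 34 | 13, 14, 23, 24 | all five |
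|---|---|---|---|---|---|---|---|
| Weight | 4 | 8 | 4 | 8 | 8 | 1 | 9 |

Averaging over the swaps $1\leftrightarrow2$ and $3\leftrightarrow4$ meets every budget exactly. The yield is 42, and the edge condition reads $21<42$. Thus $D(K_4)\le120/42=20/7$.

### Statistics of one server

Fix a query, so that the server's answer $A$ is a function of its three files. Let $f_i$ be the entropy of $A$ given all but $i$ of those files.

We need one more statistic. Call one file $z$ the *middle* file, and call the others $a,a'$. Let
$$y=\min I(\hat a;\hat a'\mid A),$$
where the minimum is over all joint laws of $(A,z,\hat a,\hat a')$ such that $(A,z,\hat a)\sim(A,z,a)$ and $(A,z,\hat a')\sim(A,z,a')$.

From now on, $f_i$ and $y$ denote averages over the server, its query and the choice of files. By privacy, they do not depend on the request. We prove three inequalities:
$$L\le2f_1,\tag{5}$$
$$2L\le7f_3-3f_2-2f_1+y,\tag{6}$$
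$$L\le3f_2-2f_1-y.\tag{7}$$
Adding (6), (7) and twice (5) gives $5L\le7f_3$. The download is $4f_3\ge20L/7$, which proves the theorem.

Label the servers $1,2,3,4$, request $\theta=12$, and fix the queries. Write
$$w=W_{12},\quad \mathbf a=(a,a')=(W_{13},W_{23}),\quad\mathbf b=(b,b')=(W_{14},W_{24}),\quad z=W_{34},$$
and put $T=(A_1,A_2)$ and $T'=(A_3,A_4)$.

Every information quantity below is averaged over the queries and the 24 labellings. For example, $H(A_3\mid z)=f_2$. We use the following standard inequality, also in conditional form:
$$I(X;Z)+I(X';Z)\le I(X,X';Z)+I(X;X').\tag{8}$$

### Proof of (5)

Given all files other than $w$, the pair $T$ determines $w$. So $L\le H(A_1\mid a,b)+H(A_2\mid a',b')=2f_1$.

### Proof of (6)

Since $w$ is independent of $(a,b,T')$,
$$L=I(w;T\mid T')\le2f_3-H(A_1\mid w,T')\le2f_3-f_2+I(a,b;T').$$
We have $I(a;A_3)=f_3-f_2$, and
$$I(b;T'\mid a)\le I(b;A_4,\mathbf a,z)=I(b;A_4\mid z)=f_2-f_1.$$
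The chain rule now gives
$$L\le3f_3-f_2-f_1+I(a;A_4\mid A_3).\tag{9}$$
The same inequality holds with $a'$ in place of $a$.

Take an optimal coupling for server 3 with middle file $z$. Generate $A_4$ from $z$ and fresh independent files $b,b'$. Then $(A_3,A_4,\hat a)\sim(A_3,A_4,a)$, and similarly for $\hat a'$. By (8) and data processing,
$$I(a;A_4\mid A_3)+I(a';A_4\mid A_3)\le I(\hat a,\hat a';A_4\mid A_3)+y\le I(z;A_4)+y=f_3-f_2+y.$$
Adding the two forms of (9) proves (6).

### Proof of (7)

Put $\delta_3=I(T;A_3\mid\mathbf b,z)$ and $\delta_4=I(T;A_4\mid\mathbf a,z)$. Given $(\mathbf b,z,A_3)$, the file $w$ is still uniform, and $T$ determines it. Hence
$$H(T\mid\mathbf b)-\delta_3=L+H(T\mid w,\mathbf b,z,A_3)\ge L+2f_1-f_2.\tag{10}$$
The last step uses $H(T\mid w,\mathbf b,z)=2f_1$ and $H(A_3\mid z)=f_2$. Symmetrically,
$$H(T\mid\mathbf a)-\delta_4\ge L+2f_1-f_2.\tag{11}$$

We now use a conditional copy. This device is due to Zhang and Yeung [10], and its use here was suggested by [7]. Draw $\tilde A_4$ from the law of $A_4$ given $(T,\mathbf a,z)$, conditionally independently of everything else. Let $\tilde w$ be the decoder's output on $(T,A_3,\tilde A_4)$. Then
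$$(T,\mathbf a,\tilde w)\sim(T,\mathbf a,w).\tag{12}$$
Since $z$ is independent of $(T,\mathbf b)$,
$$\begin{aligned}I(\mathbf b;\tilde w\mid T)&\le I(\mathbf b;A_3\mid T,z)+I(\mathbf b;\tilde A_4\mid T,z,A_3)\\&\le I(\mathbf b,T;A_3\mid z)+I(\mathbf a,T;A_4\mid z)=\delta_3+\delta_4.\end{aligned}\tag{13}$$
The second line uses that $A_3$ is a function of $(\mathbf a,z)$, together with the definition of $\tilde A_4$.

By (12), $(A_1,a,b,\tilde w)$ is an admissible coupling for server 1 with middle file $a$. Likewise, $(A_2,a',b',\tilde w)$ is admissible for server 2. Thus
$$2y\le I(b;\tilde w\mid A_1)+I(b';\tilde w\mid A_2).$$
By (8) and the identity $I(b,A_1;b',A_2)=2f_2-H(T\mid\mathbf b)$,
$$I(b,A_1;\tilde w)+I(b',A_2;\tilde w)\le I(\mathbf b,T;\tilde w)+2f_2-H(T\mid\mathbf b).$$
The answers $A_1,A_2$ are independent given $w$, so (12) gives
$$I(A_1;\tilde w)+I(A_2;\tilde w)\ge I(T;\tilde w).$$
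Subtract this from the previous inequality, and apply (13), (10) and (11):
$$2y\le\delta_3+\delta_4+2f_2-H(T\mid\mathbf b)\le H(T\mid\mathbf a)+4f_2-4f_1-2L.$$
Finally, $H(T\mid\mathbf a)\le2f_2$. This proves (7) and Theorem 3. ∎

## 6. Complete graphs: proof of Theorem 4

### The upper bound on capacity

Define $f_i$ for $K_N$ as in Section 5, now in units of $L$. We use the recursion of [6]. Condition on the files outside a clique on servers $1,\dots,n$, and request $W_{12}$. Then
$$1\le nf_{n-1}-H(A_1,\dots,A_n\mid W_{12})/L.$$
Expand the last entropy by the chain rule. For $j\ge2$, condition its $j$th term on all files held by earlier servers. After averaging,
$$nf_{n-1}\ge1+f_{n-2}+\sum_{i=1}^{n-2}f_i,\qquad f_0=0.$$
This gives $f_1\ge1/2$ and $f_2\ge2/3$. Theorem 3, applied to each 4-clique with the other files fixed, gives $f_3\ge5/7$.

Let $g_i$ start with these three values and satisfy the recursion with equality for $n\ge5$. Then $f_i\ge g_i$ by induction. We have $g_4-g_3=1/210$, and $n(g_{n-1}-g_{n-2})=g_{n-2}-g_{n-3}$ for $n\ge6$. So $g_{N-1}=\frac57+\frac47\sum_{i=5}^N1/i!$, and $D(K_N)\ge Ng_{N-1}$.

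### A scheme that beats $4/3$

Let $Z=F^2$. Let $\pi$ be the law of a random subspace that equals $Z$, a uniform line, or $0$ with probabilities $17/30$, $8/30$ and $5/30$. Define two random types.

* $\mathsf B$: here $U=F^2$, and the $U_e$ are independent with law $\pi$.
* $\mathsf A$: here $U=F$, and independently each $U_e$ equals $F$ with probability $17/30$ and is zero otherwise.

At every vertex use the budget $510\,\mathrm{law}(\mathsf B)+315\,\mathrm{law}(\mathsf A)$. Its total dimension is 1335. The left side of the edge condition is 892.5.

**The gadgets.** Let $\theta=12$, and call the other vertices *outer*. Each outer vertex $j$ draws an independent $Z_j\sim\pi$. Call $j$ a *plane vertex* or a *line vertex* when $\dim Z_j$ is 2 or 1. Every piece below lives on a subspace of $Z$, and $\phi$ is the inclusion on each piece.

Fix distinct lines $\ell,m\subset Z$. An end of $\theta$ may hold the following pieces.

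* $\mathsf B(P)$ lives on $Z$. It has $P$ on $\theta$, and $Z_j$ on the edge to each outer $j$.
* $\ell^+$ and $\ell^-$ live on $\ell$. They have $\ell$ on edges to plane vertices and $0$ on edges to other outer vertices. On $\theta$ they have $\ell$ and $0$ respectively. The piece $m^+$ is defined in the same way.

An outer vertex $j$ holds one piece on $Z_j$, or none if $Z_j=0$. On an edge $jk$ between outer vertices, it has $Z_j\cap Z_k$ if either vertex is a plane vertex, and $0$ otherwise. On an edge to an end of $\theta$, it has the sum of the subspaces that this end puts on the edge. That sum lies in $Z_j$.

Rows 3 and 9 of the table below modify this rule.

* In row 3, the piece at a plane vertex has $0$ on its edges to 1 and 2. The vertex holds two more pieces, on $\ell$ and on $m$. Each is nonzero exactly on the edges to 1, to 2 and to the other plane vertices.
* In row 9, the only outer pieces are one piece on $\ell$ at each plane vertex. It is nonzero exactly on the edges to 1 and to the other plane vertices.

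In every row, the two images agree on each edge other than $\theta$.

The subscript of an outer piece, its *mode*, lists its dimensions on the edges to 1 and 2. The mode $\mathsf B_{11}$ means two distinct lines. Put $\rho=q/(q+1)$.

| Row | Weight | Vertex 1 | Vertex 2 | Yield | Plane vertex | Line vertex |
|---|---|---|---|---|---|---|
| 1 | 170 | $\mathsf B(Z)$ | $\mathsf B(0)$ | 2 | $\mathsf B_{22}$ | $\mathsf A_{11}$ |
| 2 | 119 | $\mathsf B(\ell)$ | $\mathsf B(m)$ | 2 | $\mathsf B_{22}$ | $\mathsf A_{11}$ |
| 3 | 17 | $\mathsf B(\ell)$ | $\mathsf B(m)$ | 2 | $\mathsf B_{00}\oplus\mathsf A_{11}\oplus\mathsf A_{11}$ | $\mathsf A_{11}$ |
| 4 | 170 | $\mathsf B(Z)$ | none | 2 | $\mathsf B_{20}$ | $\mathsf A_{10}$ |
| 5 | 238 | $\mathsf B(Z)$ | $\ell^-$ | 2 | $\mathsf B_{21}$ | $\mathsf A_{10}$ |
| 6 | 34 | $\ell^+\oplus m^+$ | $\ell^-$ | 2 | $\mathsf B_{21}$ | $\mathsf A_{00}$ |
| 7 | $64\rho$ | $\ell^+$ | $m^+$ | 2 | $\mathsf B_{11}$ | $\mathsf A_{00}$ |
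| 8 | 80 | $\ell^+$ | none | 1 | $\mathsf B_{10}$ | $\mathsf A_{00}$ |
| 9 | 81 | $\ell^+$ | none | 1 | $\mathsf A_{10}$ | none |

Finally, swap the roles of 1 and 2 with probability $1/2$, so that modes may be treated as unordered.

**The plan fits.** In each piece, the subspaces on edges to outer vertices are independent and have the law required by $\mathsf A$ or $\mathsf B$. The group $GL_2(F)$ preserves $\pi$ and is transitive on ordered pairs of distinct lines. So, up to isomorphism, each outer piece has the law of $\mathsf A$ or $\mathsf B$ conditioned on its mode. Each piece at an end of $\theta$ has that law conditioned on $\dim U_\theta$. It therefore suffices to compare total weights.

| Pieces | Used | Budget |
|---|---|---|
| Both ends together: $\mathsf B$ with $\dim U_\theta=2,1,0$ | 578, 272, 170 | 578, 272, 170 |
| Both ends together: $\mathsf A$ with $\dim U_\theta=1,0$ | $229+128\rho$, 272 | 357, 273 |
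| One outer vertex, times $30/17$: $\mathsf B_{22},\mathsf B_{21},\mathsf B_{20}$ | 289, 272, 170 | 289, 272, 170 |
| One outer vertex, times $30/17$: $\mathsf B_{11},\mathsf B_{10},\mathsf B_{00}$ | $64\rho$, 80, 17 | $64\rho$, 80, 25 |
| One outer vertex, times 30: $\mathsf A_{11}$ | $8\cdot306+17\cdot34=3026$ | 3034.5 |
| One outer vertex, times 30: $\mathsf A_{10}$ | $8\cdot408+17\cdot81=4641$ | 4641 |
| One outer vertex, times 30: $\mathsf A_{00}$ | $8(114+64\rho)\le1424$ | 1774.5 |

The total yield is $Y=1657+128\rho$, so the edge condition holds. As $q\to\infty$, we have $Y\to1785$. Lemma 6 gives
$$D(K_N)\le\frac{1335}{1785}N=\frac{89}{119}N.\qquad∎$$
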